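\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\GG}{{C_2}}
\newcommand{\HH}{H_\GG}
\newcommand{\gr}{\Diamond}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rels}[1]{\langle #1\rangle}

\begin{document}

\title[Antisymmetric quadrics]
{The $\GG$-equivariant ordinary cohomology of antisymmetric quadrics: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Costenoble and Hudson's calculation of the $\GG$-equivariant ordinary cohomology of smooth antisymmetric quadrics. The relations come from one formula, valid after inverting the Euler class of the sign representation, and their completeness comes from counting generators. We also make explicit a cancellation rule without which the relations are not complete, and give a presentation that needs no such rule.
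\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $\GG$-equivariant ordinary cohomology of the quadric
\[
 Q=\{x_1y_1+\cdots+x_py_p=0\}\subset\PP(\C^{p+p\sigma}),\qquad p\geq1,
\]
on which $\GG$ acts by fixing the $x_j$ and changing the signs of the $y_j$. Costenoble and Hudson call it the antisymmetric quadric $\chi Q_{2p}$ and calculate its cohomology ring in \cite{CH1}. Our aim is a shorter route to their result.

We first recall the nonequivariant answer; see \cite{EG} or \cite[\S\S1 and~3]{CH1}. For $0\leq s\leq p$, let $M_s$ be the maximal isotropic subspace with coordinates $x_1,\dots,x_{p-s}$ and $y_{p-s+1},\dots,y_p$. The class $m_{[s]}$ dual to $\PP(M_s)$ depends only on the parity of $s$. If $h$ is the hyperplane class, then $H^*(Q;\Z)$ is free abelian on the $2p$ classes $h^j$ and $h^jm_{[0]}$ with $0\leq j<p$, and
\begin{equation}\label{eqn:classical}
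 h^{p-1}=m_{[0]}+m_{[1]},\qquad hm_{[0]}=hm_{[1]},\qquad m_{[s]}m_{[p-s]}=0.
\end{equation}

Equivariantly, we use Burnside ring coefficients and the extended grading $\gr=RO(\Pi BU(1))$ of \cite{CW}, reviewed in the Appendix. Let $\HS$ be the cohomology of a point. The ring $\HH^\gr(Q)$ is an algebra over $\RR=\HH^\gr(BU(1))$, which is generated over $\HS$ by two Euler classes $c=\widehat c_\omega$ and $d=\widehat c_{\chi\omega}$ and two classes $\zeta_0$ and $\zeta_1$. These satisfy
\begin{equation}\label{eqn:R}
 \zeta_0\zeta_1=\xi\qquad\text{and}\qquad \zeta_1d=\epsilon\zeta_0c+e^2,
\end{equation}
where $e,\xi,\epsilon\in\HS$ and $\epsilon=1-\kappa$ is a unit. Write $m_s=[\PP(M_s)]^*\in\HH^\gr(Q)$ for the equivariant fundamental class. The main theorem of \cite{CH1} is the following.

\begin{theorem}[{\cite[Theorem~1.5]{CH1}}]\label{thm:intro}
The $\RR$-algebra $\HH^\gr(Q)$ is generated by $m_0,\dots,m_p$, where $c^{p-s}m_s$ is infinitely divisible by $\zeta_0$, $d^sm_s$ is infinitely divisible by $\zeta_1$, and
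\begin{alignat*}{3}
 \textup{(i)}&\qquad& c^sd^{p-1-s}&=\zeta_0m_{s+1}+\zeta_1m_s&\qquad&(0\leq s<p),\\
 \textup{(ii)}&& dm_{s+1}&=cm_s&&(0\leq s<p),\\
 \textup{(iii)}&& m_sm_{p-s}&=0&&(0\leq s\leq p).
\end{alignat*}
Every relation in the algebra follows from these.
\end{theorem}

As in \cite{CH1}, the quotients by powers of $\zeta_0$ and $\zeta_1$ count among the generators. The last sentence of the theorem depends on how one may calculate with them. Infinite divisibility is defined in \cite[\S1.2]{CHTB} to include uniqueness of the quotients, and the proof in \cite{CH1} cancels $\zeta_0$ when it solves for the products $m_sm_t$. We need to state this rule precisely.

A grading $\alpha$ is determined by its rank $|\alpha|$ and the ranks $\alpha_0^\GG$ and $\alpha_1^\GG$ of its fixed parts over the two components of $BU(1)^\GG$. It is \emph{even} if all three are even. The elements above have the following gradings.
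\[
\begin{array}{c|ccccccc}
 & e&\xi&\zeta_0&\zeta_1&c&d&m_s\\ \hline
 |\alpha| &1&0&0&0&2&2&2p-2\\
 \alpha_0^\GG&0&-2&-2&0&2&0&2s\\
 \alpha_1^\GG&0&-2&0&-2&0&2&2p-2s
\end{array}
\]

\begin{definition}\label{def:unique}
A $\gr$-graded commutative $\RR$-algebra has \emph{unique division} if, for $i=0,1$, multiplication by $\zeta_i$ is injective on every even grading $\alpha$ with $\alpha_i^\GG\geq2p$.
\end{definition}

This rule makes the quotients unique for the divisible classes in the theorem and for their products with $c$, $d$, and the $m_t$. We prove that $\HH^\gr(Q)$ has unique division, and we prove the last sentence of Theorem~\ref{thm:intro} in the sense that $\HH^\gr(Q)$ is universal among algebras with unique division satisfying the stated conditions. A rule of this kind cannot be avoided: \emph{if the quotients are adjoined freely, that sentence is false for $p\geq3$} (Remark~\ref{rem:false}). We also list the consequences of the rule that are needed, which gives an ordinary presentation of the ring.

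The proof in \cite{CH1} chooses, for each coset of $RO(\GG)$ in $\gr$, two complementary projective subspaces of $Q$. It splits their long exact sequence using the case-by-case bases of Costenoble, Hudson, and Tilson \cite{CHT}, obtains (i) from singular manifolds, and matches an ideal and a quotient of the presented ring with the cohomology of the two subspaces. We use none of these steps, and the only finite projective spaces whose cohomology we need have trivial action. Once $e$ is inverted we have
\[
 m_s=e^{-2}c^sd^{p-s},
\]
which makes (i)--(iii) evident. For completeness, we arrange the monomials of the presented ring in $2p$ rows and see that each row contributes one generator to each coset. Since $2p$ is the rank of the nonequivariant cohomology both of $Q$ and of its fixed set, these generators are forced to be a basis.

Several ingredients have precedents. Detecting even classes by restriction goes back to Lewis \cite{Lewis}. Lemmas~\ref{lem:detect} and~\ref{lem:basis} are variants of \cite[Corollary~3.5 and Proposition~6.1]{CHBU2}, which are used in a similar way in \cite{CHBT2}; we prove the versions we need. The possibility of checking the relations by restriction, given a basis, is mentioned in \cite{CH1}. The identity behind the formula for $m_s$ appears in \cite[Remark~2.11]{CH1} as a consequence of the relations, and our first $p$ rows recover the familiar monomials of \cite{Co,CHT}. What we add is the use of that identity as the starting point, the count of generators, and the precise presentation.

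In Section~\ref{sec:restrictions} we study two restriction maps and use them to prove the relations. In Section~\ref{sec:main} we count generators and prove Theorem~\ref{thm:intro}, restated as Theorem~\ref{thm:main}. The Appendix lists the background results that we quote.

\section{Restriction maps}\label{sec:restrictions}

We use the restriction $\rho$ to nonequivariant cohomology and the localization map
\[
 \HH^\gr(Q)\to L=\HH^\gr(Q)[e^{-1}].
\]
The first has $\rho(e)=0$, $\rho(\zeta_i)=1$, $\rho(c)=\rho(d)=h$, and $\rho(m_s)=m_{[s]}$. The second is calculated on the fixed set, whose components are $Q^0=\PP(M_0)$ and $Q^1=\PP(M_p)$.

Call $(\alpha_0^\GG-\alpha_1^\GG)/2$ the \emph{weight} of $\alpha$. The gradings of weight $n$ form a coset of $RO(\GG)$, and we call the corresponding part of a graded module its \emph{page} $n$. Thus $\zeta_1$ and $c$ have weight $1$, $\zeta_0$ and $d$ have weight $-1$, and $m_s$ has weight $2s-p$.

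\begin{lemma}\label{lem:local}
Restriction to $Q^0\sqcup Q^1$ gives
\[
 L\cong \HS[e^{-1}][\zeta_1^{\pm1},c]/\rels{c^p}\times\HS[e^{-1}][\zeta_0^{\pm1},d]/\rels{d^p},
\]
so each page of $L$ is free of rank $2p$ over $\HS[e^{-1}]$. The map $\RR[e^{-1}]\to L$ is surjective, and in $L$ we have
\begin{equation}\label{eqn:local}
 e^2=\zeta_0c+\zeta_1d,\qquad c^pd^p=0,\qquad m_s=e^{-2}c^sd^{p-s}.
\end{equation}
\end{lemma}

\begin{proof}
We obtain $Q$ from its fixed set by attaching finitely many free cells, and $e$ annihilates the cohomology of a free cell. The product decomposition therefore follows from \eqref{eqn:fixed}. It gives $c^pd^p=0$. Since $\epsilon e=-e$, the equation $e^2=\zeta_0c+\zeta_1d$ holds already in $\RR[e^{-1}]$.

In the first factor $c$ is nilpotent, so $\zeta_1d=e^2-\zeta_0c$ has an inverse that is a polynomial in $e^{-1}$ and $\zeta_0c$. Hence $\RR[e^{-1}]$ maps onto the first factor, and likewise onto the second. The two kernels contain $c^p$ and $d^p$, which generate the unit ideal because $c$ and $d$ do. Surjectivity follows from the Chinese remainder theorem.

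Let $i\colon Q\to\PP(\C^{p+p\sigma})$ be the inclusion and let $\eta\in\HH^{2\sigma}(Q)$ be the Euler class of its normal bundle $O(2)\otimes\C^\sigma$. In the ambient space, $\PP(M_s)$ is cut out transversely by $s$ of the $x_j$ and $p-s$ of the $y_j$. So $i_!m_s=c^sd^{p-s}$, and restricting to $Q$ gives
\[
 \eta m_s=c^sd^{p-s}.
\]
It remains to see that $\eta=e^2$ in $L$. By \eqref{eqn:point} and \eqref{eqn:fixed}, the restriction of $\eta$ to $Q^0$ is $ae^2+b\xi\zeta_1^{-1}c$ for some integers $a$ and $b$. Restricting to a point gives $a=1$, and $\rho(\eta)=2h$ gives $b=2$ (if $p=1$ the second term is absent). Since $2e\xi=0$, the second term vanishes when $e$ is inverted. The same argument applies to $Q^1$.
\end{proof}

\begin{lemma}\label{lem:detect}
If $y\in\HH^\alpha(Q)$ with $\alpha$ even, $\rho(y)=0$, and $y$ vanishes in $L$, then $y=0$.
\end{lemma}

\begin{proof}
If not, take $j\geq0$ maximal with $e^jy\neq0$. By the exact sequence \eqref{eqn:les}, $e^jy=\tau(z)$ for a nonzero $z\in H^{|\alpha|+j}(Q;\Z)$. Then $j$ is even, so $\alpha+j\sigma$ is an even grading. The involution of $Q$ is homotopic to the identity, by rotating the $y_j$, so
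\[
 2z=\rho\tau(z)=\rho(e^jy)=0.
\]
This is impossible because $H^*(Q;\Z)$ is torsion-free.
\end{proof}

\begin{proposition}\label{prop:relations}
The algebra $\HH^\gr(Q)$ has unique division, and the divisibility statements and relations \textup{(i)--(iii)} of Theorem~\ref{thm:intro} hold in it.
\end{proposition}

\begin{proof}
The three relations lie in even gradings. They hold after applying $\rho$ by \eqref{eqn:classical}, and they hold in $L$ on substituting \eqref{eqn:local}. So they hold by Lemma~\ref{lem:detect}.

The class $m_p$ is the pushforward of $1$ from $Q^1$, where $\zeta_0$ is invertible, so it is infinitely divisible by $\zeta_0$. Similarly, $m_0$ is infinitely divisible by $\zeta_1$. The remaining cases follow because (ii) gives
\begin{equation}\label{eqn:ends}
 c^{p-s}m_s=d^{p-s}m_p\qquad\text{and}\qquad d^sm_s=c^sm_0.
\end{equation}

Finally, suppose that $\zeta_0y=0$, where $y$ lies in an even grading $\alpha$ with $\alpha_0^\GG\geq2p$. Then $\rho(y)=0$, and $y$ vanishes in the second factor of $L$, where $\zeta_0$ is a unit. The first factor is zero in grading $\alpha$, since $\HS[e^{-1}]=\Z[e^{\pm1},\xi]/\rels{2\xi}$ and $c^p=0$ there. So $y=0$ by Lemma~\ref{lem:detect}. The argument for $\zeta_1$ is symmetric.
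\end{proof}

The same two maps recognize a basis.

\begin{lemma}\label{lem:basis}
Let $b_1,\dots,b_{2p}\in\HH^\gr(Q)$ lie in even gradings of weight $n$. If their $\HS$-span contains page $n$ of $\RR\cdot1+\RR m_0$, then they are a basis of page $n$ of $\HH^\gr(Q)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the map to page $n$ from the free graded $\HS$-module on the $b_i$. Its source is a sum of $2p$ shifted copies of the cohomology of a point, so $\Phi$ extends to a map between two exact sequences of the form \eqref{eqn:les}. Write $\Phi'$ for the map on the nonequivariant terms.

The map $\Phi[e^{-1}]$ is onto by Lemma~\ref{lem:local}. The map $\Phi'$ is onto because $c^j$ and $c^jm_0$ can be moved to page $n$ by a power of $\zeta_0$ or $\zeta_1$, and they then restrict to $h^j$ and $h^jm_{[0]}$. Each is a map between free modules of rank $2p$ over a commutative ring, namely $\HS[e^{-1}]$ or $\Z[\iota^{\pm1}]$. Hence both are bijective.

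Two diagram chases finish the proof. Suppose that $ey=\Phi(x)$. Then $\rho(x)=0$, so $x=ex'$ for some $x'$. Thus $y-\Phi(x')$ is killed by $e$, so it lies in the image of $\tau\Phi'=\Phi\tau$, and $y$ is in the image of $\Phi$. Every element has an $e^k$-multiple in that image, so $\Phi$ is onto.

The kernel of $\Phi$ is $e$-power torsion, so it suffices to consider an $x$ in it with $ex=0$. Write $x=\tau(z)$. Then $\tau\Phi'(z)=0$, so by surjectivity $\Phi'(z)=\rho\Phi(x')=\Phi'\rho(x')$ for some $x'$. Therefore $z=\rho(x')$ and $x=0$.
\end{proof}

\section{The cohomology of antisymmetric quadrics}\label{sec:main}

The rest of the argument is algebra. By \eqref{eqn:ends}, the only quotients we need to name are $u_k=\zeta_0^{-k}m_p$ and $v_k=\zeta_1^{-k}m_0$.

\begin{definition}
Let $A$ be the graded commutative $\RR$-algebra with generators $m_0,\dots,m_p$ and $u_k,v_k$ for $k\geq1$, in the gradings just indicated, subject to (i)--(iii) and the following relations, in which $u_0=m_p$ and $v_0=m_0$:
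\begin{alignat*}{3}
 \textup{(iv)}&\qquad& \zeta_0u_{k+1}=u_k,\quad \zeta_1v_{k+1}&=v_k&\qquad&(k\geq0),\\
 \textup{(v)}&& u_kv_l&=0&&(k,l\geq0),\\
 \textup{(vi)}&& m_sm_{t+1}&=m_{s+1}m_t&&(0\leq s,t<p).
\end{alignat*}
\end{definition}

The new relations follow from the old ones by cancellation.

\begin{lemma}\label{lem:universal}
Let $B$ be an $\RR$-algebra with unique division, with elements $m_s$ in the prescribed gradings that satisfy the divisibility statements and relations of Theorem~\ref{thm:intro}. Then there is a unique map of graded $\RR$-algebras $A\to B$ preserving the $m_s$.
\end{lemma}

\begin{proof}
The quotients $u_k$ and $v_k$ exist in $B$ and are unique, so they satisfy (iv). Both $\zeta_0$ and $\zeta_1$ are injective on the grading of $u_kv_l$, so (v) follows by induction from $u_0v_0=m_pm_0=0$.

Let $D=m_sm_{t+1}-m_{s+1}m_t$. By (i),
\begin{align*}
 \zeta_0D&=c^td^{p-1-t}m_s-c^sd^{p-1-s}m_t,\\
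 \zeta_1D&=c^sd^{p-1-s}m_{t+1}-c^td^{p-1-t}m_{s+1},
\end{align*}
and both vanish by (ii). The grading of $D$ has $\alpha_0^\GG+\alpha_1^\GG=4p$, so one of $\zeta_0$ and $\zeta_1$ is injective on it. Hence $D=0$.
\end{proof}

We now arrange monomials of $A$ in $2p$ rows. For $0\leq j<p$, take
\begin{align*}
 \text{row $j$}&:\quad d^j,\ cd^{j-1},\ \dots,\ c^j,\\
 \text{row $p+j$}&:\quad c^jm_0,\ c^jm_1,\ \dots,\ c^jm_{p-j}.
\end{align*}
The weight increases by $2$ at each step along a row. The two ends of row $p+j$ are $c^jv_0$ and $d^ju_0$, and we attach their quotients $c^jv_k$ and $d^ju_k$ to that row. For $p=3$ the rows look as follows, with weight as the horizontal coordinate.
\[
\begin{array}{ccccccc}
 &&&1&&&\\
 &&d&&c&&\\
 &d^2&&cd&&c^2&\\
 m_0&&m_1&&m_2&&m_3\\
 &cm_0&&cm_1&&cm_2&\\
 &&c^2m_0&&c^2m_1&&
\end{array}
\]
Let $F_r\subset A$ be the $\HS[\zeta_0,\zeta_1]$-submodule generated by rows $0,\dots,r$ and their attached quotients, and let $F_{-1}=0$.

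\begin{lemma}\label{lem:span}
$F_{2p-1}=A$.
\end{lemma}

\begin{proof}
Write $F=F_{2p-1}$, $U=\sum_k\RR u_k$, and $V=\sum_k\RR v_k$. Since $cu_k=\epsilon(\zeta_1d-e^2)u_{k+1}$, the $d^ju_k$ span $U$ over $\HS[\zeta_0,\zeta_1]$. Relations (i) and (ii) give $d^p=(\zeta_0c+\zeta_1d)m_0$, so $d^pu_k=0$ by (v). Hence $U\subset F$, and symmetrically $V\subset F$.

By (ii), a monomial $c^id^jm_s$ lies in $U$ if $i\geq p-s$, lies in $V$ if $j\geq s$, and otherwise is the entry $c^{i+j}m_{s-j}$ of row $p+i+j$. A monomial $c^id^j$ is an entry if $i+j<p$, and otherwise lies in $\sum_s\RR m_s$ by (i). Therefore
\[
 F=\RR\cdot1+\sum\nolimits_s\RR m_s+U+V,
\]
and it remains to show that this is closed under products. We have $m_0u_k=0$ and
\[
 m_{s+1}u_k=\zeta_0m_{s+1}u_{k+1}=(c^sd^{p-1-s}-\zeta_1m_s)u_{k+1},
\]
so $m_su_k\in U$ for all $k\geq0$, by induction on $s$. Then $u_ku_l=m_pu_{k+l}\in U$ as well. Symmetrically, $m_sv_k$ and $v_kv_l$ lie in $V$, while $u_kv_l=0$. Finally, (vi) rewrites $m_sm_t$ as $m_{s+t}v_0$ or $m_{s+t-p}u_0$.
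\end{proof}

\begin{lemma}\label{lem:rows}
Each page of $F_r/F_{r-1}$ is generated over $\HS$ by one monomial in an even grading.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_\ell$ be the entries of row $r$, with weights $n_0<\dots<n_\ell$. Modulo $F_{r-1}$, neighboring entries satisfy
\begin{equation}\label{eqn:neighbors}
 \zeta_1w_t=\lambda\zeta_0w_{t+1}
\end{equation}
for a unit $\lambda\in\HS^0$. For $r=p$ this is (i), with $\lambda=-1$. In any other row, $w_t=dw$ and $w_{t+1}=cw$ for an entry $w$ of the preceding row (using (ii) if $r>p$), so it is \eqref{eqn:R}, with $\lambda=\epsilon$.

Fix $n$. Because $\zeta_0\zeta_1\in\HS$, page $n$ of the submodule generated by $w_t$ is spanned by
\[
 z_t=\begin{cases}\zeta_1^{n-n_t}w_t&\text{if $n\geq n_t$,}\\ \zeta_0^{n_t-n}w_t&\text{if $n\leq n_t$.}\end{cases}
\]
By \eqref{eqn:neighbors}, we have $z_t=\lambda\xi z_{t+1}$ if $n\geq n_{t+1}$, $z_t=\lambda z_{t+1}$ if $n=n_t+1$, and $\xi z_t=\lambda z_{t+1}$ if $n\leq n_t$. So all the $z_t$ are multiples of one whose $n_t$ is nearest to $n$.

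If $r=p+j$, we must also account for the attached quotients. Since $\zeta_0u_{k+1}=u_k$ and $\zeta_1u_k=\xi u_{k+1}$, the $d^ju_k$ add nothing to page $n$ unless $n>n_\ell$. In that case they add the one element $d^ju_{n-n_\ell}$, which generates the page because $z_\ell=\xi^{n-n_\ell}d^ju_{n-n_\ell}$. Symmetrically, the $c^jv_k$ matter only if $n<n_0$, and then $c^jv_{n_0-n}$ generates.
\end{proof}

We can now prove Theorem~\ref{thm:intro} in its precise form.

\begin{theorem}\label{thm:main}
There is an isomorphism of $\RR$-algebras $A\cong\HH^\gr(Q)$ preserving the $m_s$, and each page is free of rank $2p$ over $\HS$. Consequently, $\HH^\gr(Q)$ is generated by the $m_s$ and the quotients
\[
 \zeta_0^{-k}c^{p-s}m_s=d^{p-s}u_k\qquad\text{and}\qquad\zeta_1^{-k}d^sm_s=c^sv_k,
\]
and it is the universal $\RR$-algebra with unique division in which the divisibility statements and relations \textup{(i)--(iii)} hold.
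\end{theorem}

\begin{proof}
Proposition~\ref{prop:relations} and Lemma~\ref{lem:universal} give a map $A\to\HH^\gr(Q)$. By Lemmas~\ref{lem:span} and~\ref{lem:rows}, each page of $A$ is spanned over $\HS$ by $2p$ elements in even gradings. Their images satisfy the hypothesis of Lemma~\ref{lem:basis}, so they are a basis of that page of $\HH^\gr(Q)$. A linear map that takes a spanning family to a basis is an isomorphism. The formulas for the quotients follow from \eqref{eqn:ends}, and the universal property is Proposition~\ref{prop:relations} together with Lemma~\ref{lem:universal}.
\end{proof}

For example, when $p=3$ the six rows give page $2$ the basis
\[
 \zeta_1^2,\quad\zeta_1c,\quad c^2,\quad\zeta_1m_2,\quad cm_2,\quad d^2u_1=\zeta_0^{-1}cdm_2,
\]
which is the one used in \cite[\S5]{CH1} to study the 27 lines on a cubic surface.

\begin{remark}\label{rem:false}
Suppose that we adjoin the quotients freely, asking only that $\zeta_i$ take each to the preceding one, and then impose (i)--(iii). This is the ring written down in the proof of \cite[Theorem~2.8]{CH1}. For $p\geq3$ its map to $\HH^\gr(Q)$ is not injective.

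To see this, note that in $\HS$ a product of elements in opposite nonzero gradings lies in the ideal $\rels{g,\kappa}$ of $\HS^0$, which has index $2$. So there is a ring map $\HS\to\Z/2$ that vanishes in all nonzero gradings. Extend it to a map to $(\Z/2)[X]$ by sending $m_1$ to $X$ and every other generator, including $\zeta_0$, $\zeta_1$, $c$, $d$, and the quotients, to $0$. This respects \eqref{eqn:R}, the divisibility relations, and (i)--(iii). But it sends $m_1^2-m_0m_2$, which is zero in cohomology by (vi), to $X^2$.

For $p\geq4$ it is not even enough to require unique quotients for $c^{p-s}m_s$ and $d^sm_s$ alone, because no power of $X$ lies in the grading of one of those quotients. This is why Definition~\ref{def:unique} covers their multiples too.
\end{remark}

\appendix

\section{Equivariant ordinary cohomology}

\subsection{Ordinary cohomology}
We use the theory of \cite{CW}, unreduced and with Burnside ring coefficients, for $\GG$-spaces over $BU(1)=\PP(\C^{\infty+\infty\sigma})$. Classes in even gradings are central.

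The cohomology $\HS$ of a point was calculated by Stong and published by Lewis \cite{Lewis}; we follow the notation of \cite{Co}. It is a commutative $RO(\GG)$-graded ring, and $\HS^0$ is the Burnside ring $\Z[g]/\rels{g^2-2g}$. Put $\kappa=2-g$ and $\epsilon=1-\kappa$. The Euler class $e\in\HS^\sigma$ and the class $\xi\in\HS^{2\sigma-2}$ satisfy $\rho(e)=0$ and $\rho(\xi)=1$, and
\begin{equation}\label{eqn:point}
\begin{gathered}
 \epsilon^2=1,\qquad\epsilon e=-e,\qquad 2e\xi=0,\qquad \HS[e^{-1}]=\Z[e^{\pm1},\xi]/\rels{2\xi},\\
 \HS^{2\sigma}=\Z e^2,\qquad\HS^{2\sigma-2}=\Z\xi,\qquad\HS^{2\sigma-2j}=0\quad(j\geq2).
\end{gathered}
\end{equation}
The only nonzero products of additive generators in opposite nonzero gradings are $e^k\cdot e^{-k}\kappa=\kappa$ and $\xi^k\cdot\tau(\iota^{-2k})=g$. This last fact is used only in Remark~\ref{rem:false}.

The cofibration $(\GG)_+\to S^0\to S^\sigma$ gives a natural exact sequence of $\HH^\gr(X)$-modules
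\begin{equation}\label{eqn:les}
 \cdots\to H^{|\alpha|-1}(X;\Z)\xrightarrow{\tau}\HH^{\alpha-\sigma}(X)\xrightarrow{e}\HH^\alpha(X)\xrightarrow{\rho}H^{|\alpha|}(X;\Z)\to\cdots,
\end{equation}
where $\tau$ is the transfer. As $\alpha$ runs through a coset of $RO(\GG)$, the nonequivariant terms add up to $H^*(X;\Z)\otimes\Z[\iota^{\pm1}]$, with $\iota$ in grading $\sigma-1$. In an even grading, $\rho\tau$ is the sum of the identity and the map induced by the involution of $X$.

\subsection{The cohomology of projective spaces}
Let $\omega$ be the tautological line bundle over $BU(1)$, and let $c$ and $d$ be the Euler classes of $\omega^\vee$ and $\omega^\vee\otimes\C^\sigma$. By \cite[Theorem~11.3]{Co}, $\RR$ is the commutative $\HS$-algebra generated by $\zeta_0$, $\zeta_1$, $c$, and $d$ subject to \eqref{eqn:R}.

The spaces $Q^0=\PP(\C^p)$ and $Q^1=\PP(\C^{p\sigma})$ have trivial action. On $Q^0$ the grading of $\zeta_1$ restricts to zero and $\zeta_1$ becomes a unit, and on $Q^1$ the same is true of $\zeta_0$. The usual filtration by even cells then gives
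\begin{equation}\label{eqn:fixed}
 \HH^\gr(Q^0)=\HS[\zeta_1^{\pm1},c]/\rels{c^p},\qquad \HH^\gr(Q^1)=\HS[\zeta_0^{\pm1},d]/\rels{d^p}.
\end{equation}
These are the trivial-action cases of \cite[Theorem~A]{CHT}.

\subsection{Pushforwards}
Every $\GG$-vector bundle has a Thom class \cite[3.11.3]{CW}. For a complex bundle $E$ we take the one whose nonequivariant restriction and fixed points are the complex Thom classes of $E$ and $E^\GG$, in agreement with the values in \cite[\S3]{CH1}. These classes are natural and multiplicative. An inclusion $i\colon N\to M$ of closed complex $\GG$-manifolds therefore has a pushforward $i_!$, with $[N]^*=i_!(1)$, and the usual formulas hold. Namely, pushforwards compose and are linear over the cohomology of $M$, the composite $i^*i_!$ is multiplication by the Euler class of the normal bundle, and the zero locus of a transverse equivariant section of a bundle represents its Euler class.

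\end{document}
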